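\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\pp}[1]{\langle #1\rangle_{\mathrm{pp}}}
\newcommand{\fo}[1]{\langle #1\rangle_{\mathrm{fo}}}
\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Ls}{\mathfrak{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Z}{\mathfrak{Z}}

\begin{document}

\title[Finitary Polymorphisms and Arbitrary CSPs]{On Finitary Polymorphisms and Arbitrary Constraint Satisfaction Problems}
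\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic study of constraint satisfaction problems (CSPs) rests on the description of primitive positive (pp) definability by polymorphisms. Bodirsky, Hils and Martin extended this description to arbitrary CSPs, at the price of a highly saturated template, polymorphisms of infinite arity, and a restriction to first-order definable relations.

We prove that every CSP has a \emph{countable} template with a \emph{single binary} polymorphism $f$ such that a first-order definable relation is pp-definable if and only if $f$ preserves it. On the same template, first-order definability can be dispensed with: the pp-definable relations are exactly those that are finitely generated under $f$. Some such side condition is unavoidable, since there is a CSP all of whose templates have continuum many invariant relations. We also give a strongly minimal model-complete core theory in none of whose models the finitary polymorphisms characterize pp-definability. This answers the question left open by Bodirsky, Hils and Martin.

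As an application, we extend to all CSPs the algebraic description of the finite structures that a template pp-constructs.
\end{abstract}

\maketitle

\section{Introduction}

An instance of the \emph{constraint satisfaction problem} $\CSP(\A)$ is a primitive positive (pp) sentence, and the task is to decide whether it holds in the relational structure $\A$, the \emph{template}. Adding pp-definable relations to $\A$ does not change the complexity of this task. If $\A$ is finite \cite{BKKR,Geiger} or $\omega$-categorical \cite{BN}, these relations are the invariants of the finitary polymorphisms: $\pp{\A}=\Inv(\Pol(\A))$. This equation is what makes the complexity of such CSPs a matter of algebra.

For general templates the equation fails, but one CSP has many templates and we may look for a good one. Bodirsky, Hils and Martin \cite[Theorem~3.5 and Corollary~3.6]{BHM} showed that every CSP has a template $\M$ with
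\begin{equation}\label{eq:bhm}
\pp{\M}=\Inv(\Pol^\omega(\M))\cap\fo{\M}.
\end{equation}
Here $\Pol^\omega$ includes the polymorphisms of countably infinite arity, and $\fo{\M}$ is the set of first-order (fo) definable relations. The structure $\M$ is an elementary extension of the given template, in general an uncountable one. To our knowledge, this has remained the strongest result of its kind that covers all CSPs.

\paragraph{\textbf{Primitive positive definability}.}
Our main result, Theorem~\ref{thm:main}, provides for every CSP a countable template $\G$ and one binary polymorphism $f$ of $\G$ such that
\[
\pp{\G}=\Inv(\{f\})\cap\fo{\G}=\{R : R\text{ is finitely generated under } f\}.
\]
The first equality replaces the infinitary operations of (\ref{eq:bhm}) by a single binary one. The second has no definability hypothesis, so the algebra $(G;f)$ alone determines the pp-definable relations. The template $\G$ depends only on the CSP. The key to the first equality is that in $\G$ every fo-formula is equivalent to a boolean combination of pp-formulas.

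One would like best of all a template $\B$ with $\pp{\B}=\Inv(\Pol(\B))$. We show that some CSPs have none, even if polymorphisms of all infinite arities are admitted. We also show that arity two cannot be lowered to one, and that the template cannot be required to be a core (Proposition~\ref{prop:tight}).

The template $\G$ need not satisfy the implications between pp-formulas that hold in the original template $\A$. If these are to be kept, a countable template and its binary polymorphisms still suffice for the fo-definable relations (Theorem~\ref{thm:binary}). In this setting we determine exactly when $\pp{\B}=\Inv(\Pol(\B))$ can be attained (Theorem~\ref{thm:lattice}).

\paragraph{\textbf{Existential-positively closed models}.}
The paper \cite{BHM} ends by asking whether finitary polymorphisms are enough in (\ref{eq:bhm}) when the structure is existential-positively closed, possibly also saturated, or has a model-complete core theory. The answer is negative in each case. We give a strongly minimal model-complete core theory, in a finite signature, every model of which is a counterexample (Theorem~\ref{thm:question}). In particular, our positive results cannot be obtained without changing the first-order theory of the template.

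\paragraph{\textbf{Applications}.}
Barto, Opr\v{s}al and Pinsker \cite{BOP} described by polymorphisms the finite structures that an $\omega$-categorical structure pp-constructs. Using $\G$, we obtain the same description, and the hardness criterion that comes with it, for all CSPs. We also show that the first-order theory of $\G$ is decidable whenever the CSP is.

\paragraph{\textbf{Related work}.}
Romov \cite{Romov} and Pech and Pech \cite{PP} study when a \emph{given} countable structure satisfies $\pp{\B}=\Inv(\Pol(\B))$, and Lemma~\ref{lem:forth} is essentially in \cite{PP}. Models in which all pp-types are principal go back to Makkai \cite{Makkai}; see Prest \cite{Prest} for a direct construction for modules. Lemma~\ref{lem:build} is a homogeneous variant of that construction. The idea of controlling fo-formulas by freely adjoining extensions that leave pp-types unchanged appears in Rossman's work on homomorphism preservation \cite{Rossman}, and our elimination result has the same form as the Baur--Monk theorem for modules \cite{Baur}. The coding of countably many operations into one is that of Goldstern's note \cite{Goldstern}, which treats pure sets. For recent work on model-complete core theories beyond $\omega$-categoricity, see \cite{BBM}.

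\section{Preliminaries}

\subsection{Structures, formulas and operations}

Signatures are countable and relational, relations have positive arity, and definability is without parameters. The domain of $\A$ is $A$. A \emph{pp-formula} is built from atoms, which include equalities, $\top$ and $\bot$, by conjunction and existential quantification. Allowing disjunction gives the \emph{existential positive} (ep) formulas. In the notation $\phi(\bar x)$, the tuple $\bar x$ consists of distinct variables, includes the free variables, and is regarded as part of the formula. For a subtuple $\bar u$ of $\bar x$, we obtain $\phi|_{\bar u}$ by quantifying the remaining variables existentially.

For pp-formulas we write $\phi\vdash_\A\psi$ if $\phi$ implies $\psi$ in $\A$, and $\phi\equiv_\A\psi$ if they are equivalent in $\A$. Structures $\A$ and $\B$ have \emph{the same pp-implications} if $\vdash_\A$ and $\vdash_\B$ coincide. A tuple $\bar a$ of $\B$ is \emph{generic} for a pp-formula $\phi(\bar x)$ if, for all pp-formulas $\psi(\bar x)$,
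\[
\B\models\psi(\bar a)\quad\text{iff}\quad\phi\vdash_\B\psi .
\]
Equivalently, $\phi$ defines the least pp-definable relation containing $\bar a$. The subtuple of $\bar a$ that corresponds to $\bar u$ is then generic for $\phi|_{\bar u}$.

Two elements are adjacent if they occur together in a tuple of a relation; \emph{components} and \emph{distance} refer to this graph. A pp-formula $\phi(\bar x)$ without $\bot$, written in prenex form, has a \emph{canonical database} $(\D_\phi,\bar d)$. Its elements are the variables modulo the equalities of $\phi$, its tuples are given by the relational atoms, and $\bar d$ is the image of $\bar x$. Then $\B\models\phi(\bar b)$ iff some homomorphism $\D_\phi\to\B$ sends $\bar d$ to $\bar b$ \cite{CM}. Every structure with finitely many elements and tuples, together with a distinguished tuple, arises in this way.

A \emph{polymorphism} of arity $\kappa$ is a homomorphism $\B^\kappa\to\B$. We write $\End(\B)$, $\Pol(\B)$, $\Pol^\omega(\B)$ and $\Pol^\infty(\B)$ for the polymorphisms of arity one, finite arity, countable arity and arbitrary arity. For a set $O$ of operations, $\Inv(O)$ is the set of relations they preserve. A pp-formula holds in a direct power iff it holds in every coordinate. Hence polymorphisms of any arity preserve all intersections of pp-definable relations. A relation is \emph{finitely generated under} an operation $f$ if it is the closure under $f$ of a finite, possibly empty, set of tuples.

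A structure is a \emph{core} if its endomorphisms are all embeddings. A theory $T$ is a \emph{model-complete core theory} if all homomorphisms between its models are elementary embeddings. A model of $T$ is \emph{existential-positively closed} (epc) for $T$ if all its homomorphisms to models of $T$ reflect ep-formulas. We will use the following lemma once.

\begin{lem}[{\cite[Lemma~3.3]{BHM}}]\label{lem:monster}
Every structure has an $\omega$-saturated elementary extension $\M$ with the following property. If $\bar c$ and $\bar b$ are finite tuples of $\M^\omega$ and $\M$, and every pp-formula true of $\bar c$ is true of $\bar b$, then some homomorphism $\M^\omega\to\M$ sends $\bar c$ to $\bar b$.
\end{lem}

\subsection{The constraint satisfaction problem}

We write $\CSP(\A)=\CSP(\B)$, and call $\B$ a \emph{template} of $\CSP(\A)$, if the two structures satisfy the same pp-sentences. This holds in particular when they have the same pp-implications. Over a finite signature, it means that the same finite structures map homomorphically to $\A$ and to $\B$. By compactness, a structure maps to a finite structure $\C$ as soon as all its finite substructures do. Hence, over a finite signature, the templates of $\CSP(\C)$ are exactly the structures homomorphically equivalent to $\C$.

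\section{Primitive positive definability}

\subsection{Generic tuples}

On countable structures, polymorphisms can be built one value at a time, provided the relevant pp-types are principal.

\begin{lem}\label{lem:forth}
Let $\B$ be countable, and suppose that for all $n$ every finite non-empty $X\subseteq B^n$ is contained in a least pp-definable relation $P_X$. If $X=\{\bar a_1,\dots,\bar a_k\}$, with repetitions allowed, and $\bar b\in P_X$, then $\bar b=p(\bar a_1,\dots,\bar a_k)$ for some $k$-ary polymorphism $p$.
\end{lem}

\begin{proof}
Let $\bar c$ be the tuple of $\B^k$ with coordinates $\bar a_1,\dots,\bar a_k$. Every pp-formula true of $\bar c$ is true of $\bar b$. Given $c'\in B^k$, let $\psi(\bar x,y)$ define the least pp-definable relation containing the $k$ coordinates of $(\bar c,c')$. Then $\exists y\,\psi$ holds of $\bar c$, and so $\B\models\psi(\bar b,b')$ for some $b'$. Any pp-formula true of $(\bar c,c')$ is implied by $\psi$ in $\B$, and is therefore true of $(\bar b,b')$. Repeat this along an enumeration of $B^k$. The resulting assignment preserves all atoms, including equalities, so it is a well-defined homomorphism.
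\end{proof}

We next construct structures in which every tuple is generic for a formula from a prescribed set.

\begin{defi}
A \emph{basis} of $\A$ is a set $K$ of pp-formulas satisfiable in $\A$ that contains the sentence $\top$, is closed under $\equiv_\A$ and under renaming and reordering variables, and has the following properties.
\begin{enumerate}[(B1)]
\item If $\theta(\bar z)\in K$, then $\theta|_{\bar u}\in K$ for every subtuple $\bar u$ of $\bar z$.
\item If $\phi(\bar z)\not\vdash_\A\chi(\bar z)$, then some $\theta(\bar z)\in K$ has $\theta\vdash_\A\phi$ and $\theta\not\vdash_\A\chi$.
\item If $\psi(\bar z)$ is a pp-formula and $\psi|_{\bar u},\psi|_{\bar u'}\in K$, then some $\theta(\bar z)\in K$ has $\theta\vdash_\A\psi$, $\theta|_{\bar u}\equiv_\A\psi|_{\bar u}$ and $\theta|_{\bar u'}\equiv_\A\psi|_{\bar u'}$.
\end{enumerate}
\end{defi}

\noindent The set of all pp-formulas satisfiable in $\A$ is a basis, which we call the \emph{full} basis.

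\begin{lem}\label{lem:build}
Let $K$ be a basis of $\A$. There is a countable $\B$, with the same pp-implications as $\A$, such that
\begin{enumerate}[\upshape(i)]
\item every tuple of $\B$ is generic for a member of $K$;
\item if $\theta(\bar x,\bar y)\in K$ and $\bar a$ is generic for $\theta|_{\bar x}$, then $(\bar a,\bar b)$ is generic for $\theta$ for some $\bar b$.
\end{enumerate}
In particular, taking $\bar x$ empty, every member of $K$ has a generic tuple in $\B$.
\end{lem}

\begin{proof}
In this proof $\vdash$ and $\equiv$ refer to $\A$. We build $\B$ from variables $v_0,v_1,\dots$. A \emph{task} is a pp-formula $\psi(\bar u,\bar y)$, where $\bar u$ consists of variables $v_i$ and $\bar y$ of other variables. Fix a sequence in which every task occurs infinitely often. Starting from $\theta_0:=\top$, we define formulas $\theta_s(\bar v_s)\in K$ such that $\bar v_{s+1}$ extends $\bar v_s$ and $\theta_{s+1}|_{\bar v_s}\equiv\theta_s$.

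Let $\psi(\bar u,\bar y)$ be the task at stage $s$. If $\bar u$ is not contained in $\bar v_s$, or $\theta_s\not\vdash\psi|_{\bar u}$, put $\theta_{s+1}:=\theta_s$. Otherwise let $\bar w$ consist of the next $|\bar y|$ unused variables $v_i$, and put $\psi':=\theta_s\wedge\psi(\bar u,\bar w)$. Then $\psi'|_{\bar v_s}\equiv\theta_s$, so (B3) provides $\theta_{s+1}(\bar v_s,\bar w)\in K$ with $\theta_{s+1}\vdash\psi'$ and $\theta_{s+1}|_{\bar v_s}\equiv\theta_s$. If moreover $\psi\in K$ and $\psi|_{\bar u}\equiv\theta_s|_{\bar u}$, then $\psi'|_{\bar u\bar w}\equiv\psi(\bar u,\bar w)$. In that case we use (B3) to secure in addition
\begin{equation}\label{eq:exact}
\theta_{s+1}|_{\bar u\bar w}\equiv\psi(\bar u,\bar w).
\end{equation}

The elements of $\B$ are the classes $[v_i]$, where $v_i$ and $v_j$ are identified if some $\theta_s$ implies $v_i=v_j$. A relational atom holds in $\B$ if some $\theta_s$ implies it. We claim that, for every pp-formula $\chi(\bar u)$ with $\bar u$ contained in $\bar v_s$,
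\begin{equation}\label{eq:truth}
\B\models\chi([\bar u])\quad\text{iff}\quad\theta_s\vdash\chi(\bar u).
\end{equation}
The right-hand side does not depend on $s$, because $\theta_t|_{\bar v_s}\equiv\theta_s$ for $t\geq s$. Write $\chi$ as $\exists\bar y\,\psi$ with $\psi$ a conjunction of atoms. If $\chi([\bar u])$ holds, with witnesses $[\bar w]$, then $\theta_t\vdash\psi(\bar u,\bar w)$ for large $t$, and so $\theta_t\vdash\chi$. If $\theta_s\vdash\chi$, then $\psi$ does not contain $\bot$, and a later occurrence of the task $\psi$ supplies witnesses. This proves (\ref{eq:truth}).

The tasks $y=y$ ensure that all the $v_i$ are used, and the tasks $y=v_i$ give every element infinitely many names. Thus every tuple of $\B$ is $[\bar u]$ for a tuple $\bar u$ of distinct variables. By (\ref{eq:truth}), the pp-implications of $\A$ hold in $\B$. If $\phi\not\vdash\chi$, take $\theta$ as in (B2). The task $\theta(\bar y)$, with $\bar u$ empty, yields by (\ref{eq:exact}) and (\ref{eq:truth}) a tuple that satisfies $\phi$ but not $\chi$. So $\A$ and $\B$ have the same pp-implications.

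Now (\ref{eq:truth}) says that $[\bar u]$ is generic for $\theta_s|_{\bar u}$, which lies in $K$ by (B1). This gives (i). If $[\bar u]$ is also generic for $\theta|_{\bar x}$, the two formulas are equivalent after renaming. Applying (\ref{eq:exact}) to a later occurrence of the task $\theta(\bar u,\bar y)$ gives (ii).
\end{proof}

\subsection{The generic template}\label{sec:generic}

Fix a structure $\A$. Let $\F$ be the disjoint union of the canonical databases of all pp-formulas satisfiable in $\A$. Since $\F$ maps homomorphically to $\A$, the same pp-formulas are satisfiable in $\F$ and in $\A$. Throughout this subsection $\vdash$ means $\vdash_\F$. For satisfiable $\phi$, we regard $\D_\phi$ as a union of components of $\F$.

\begin{defi}
The \emph{generic template} $\G$ of $\CSP(\A)$ is the structure obtained by applying Lemma~\ref{lem:build} to $\F$ and its full basis.
\end{defi}

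\noindent Thus $\G$ is countable and $\CSP(\G)=\CSP(\A)$. We pass from $\A$ to $\F$ in order to gain the following two properties of $\vdash$.

\begin{lem}\label{lem:join}
For satisfiable pp-formulas $\phi(\bar x)$ and $\phi'(\bar x)$ there is a pp-formula $\sigma(\bar x)$ such that, for all pp-formulas $\chi(\bar x)$, we have $\sigma\vdash\chi$ iff both $\phi\vdash\chi$ and $\phi'\vdash\chi$.
\end{lem}

\begin{proof}
Let $(\D_\phi,\bar d)$ and $(\D_{\phi'},\bar d')$ be the canonical databases, and let $\sigma$ have canonical database $(\D_\phi\times\D_{\phi'},\bar e)$, where $e_i=(d_i,d'_i)$. The two projections show that $\phi\vdash\sigma$ and $\phi'\vdash\sigma$.

Conversely, suppose that $\phi$ and $\phi'$ imply $\chi$, and let $\F\models\sigma(\bar a)$. Some homomorphism $\D_\phi\times\D_{\phi'}\to\F$ sends $\bar e$ to $\bar a$. Its domain is a union of components of $\F^2$, so we may extend it by the first projection to a binary polymorphism of $\F$. As $\chi$ holds of $\bar d$ and $\bar d'$, it holds of $\bar a$.
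\end{proof}

\noindent Since every tuple of $\G$ is generic for some formula, it follows by induction that $\G$ satisfies the hypothesis of Lemma~\ref{lem:forth}.

\begin{lem}\label{lem:residual}
For pp-formulas $\psi(\bar x,y)$ and $\chi(\bar x,y)$ there is a finite set $\Delta$ of pp-formulas $\rho(\bar x)$ with the following property. Whenever $\phi(\bar x)$ is a pp-formula and $\phi\wedge\psi$ is satisfiable,
\[
\phi\wedge\psi\vdash\chi\quad\text{iff}\quad\phi\vdash\rho\text{ for some }\rho\in\Delta .
\]
\end{lem}

\begin{proof}
If $\chi$ contains $\bot$, take $\Delta$ empty. Otherwise let $\ell$ be the number of relational atoms in $\chi$. Consider the pp-formulas $\rho(\bar x)$ with at most $\ell$ relational atoms, all using symbols of $\chi$. Equalities involving bound variables can be eliminated, and unused bound variables dropped, so there are finitely many such formulas up to logical equivalence. Let $\Delta$ consist of representatives of those with $\rho\wedge\psi\vdash\chi$.

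(Backwards.) This is immediate from the choice of $\Delta$.

(Forwards.) Let $(\D,\bar d)$ be the canonical database of $\phi\wedge\psi$, with bound variables renamed apart. Then $\F\models\chi(\bar d)$; let $h\colon\D_\chi\to\F$ witness this. Each of the at most $\ell$ tuples of $\D_\chi$ is sent by $h$ either entirely outside $D$, or to a tuple of $\D$. In the second case, choose an atom of $\phi$ or of $\psi$ that gives rise to the image. Obtain $\rho$ from $\phi$ by deleting the relational atoms that were not chosen, keeping all variables and equalities. Clearly $\phi\vdash\rho$, and it remains to show that $\rho\wedge\psi\vdash\chi$.

The canonical database of $\rho\wedge\psi$ has domain $D$ and contains the tuples of all chosen atoms. Let $g$ be a homomorphism from it to $\F$, and extend $g$ by the identity outside $D$. Then $g\circ h$ preserves every tuple of $\D_\chi$. Hence $\F\models\chi(g(\bar d))$, as required.
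\end{proof}

\begin{prop}\label{prop:qe}
In $\G$, every fo-formula is equivalent to a boolean combination of pp-formulas.
\end{prop}

\begin{proof}
By induction and disjunctive normal form, it suffices to treat
\[
\eta(\bar x):=\exists y\,(\psi\wedge\neg\chi_1\wedge\dots\wedge\neg\chi_m),
\]
where $\psi$ and the $\chi_i$ are pp-formulas in $\bar x,y$. Let $\Delta_i$ be given by Lemma~\ref{lem:residual} for $\psi$ and $\chi_i$. We show that $\eta$ is equivalent to
\[
(\exists y\,\psi)\wedge\bigwedge_{i\leq m}\ \bigwedge_{\rho\in\Delta_i}\neg\rho .
\]
Both formulas imply $\exists y\,\psi$, so consider a tuple $\bar a$ that satisfies $\exists y\,\psi$ and is generic for $\phi$. Then $\phi\wedge\psi$ is satisfiable and $(\phi\wedge\psi)|_{\bar x}$ is equivalent to $\phi$. By Lemma~\ref{lem:build}(ii), some $(\bar a,b)$ is generic for $\phi\wedge\psi$. If $\phi\wedge\psi$ implies none of the $\chi_i$, then $b$ witnesses $\eta(\bar a)$. If it implies one of them, then $\eta(\bar a)$ fails. Finally, $\phi\wedge\psi\vdash\chi_i$ iff $\phi$ implies some $\rho\in\Delta_i$, that is, iff $\bar a$ satisfies some $\rho\in\Delta_i$.
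\end{proof}

We now turn to the choice of the binary operation.

\begin{lem}\label{lem:copies}
Up to isomorphism, $\G$ depends only on $\CSP(\A)$. It is a disjoint union of countably infinitely many copies of itself.
\end{lem}

\begin{proof}
Let $\bar a$ and $\bar a'$ be generic for the same formula, and let $b\in G$. Then $(\bar a,b)$ is generic for some $\theta(\bar x,y)$, and $\bar a'$ is generic for $\theta|_{\bar x}$. So some $(\bar a',b')$ is generic for $\theta$. By back-and-forth, an automorphism sends $\bar a$ to $\bar a'$. The same argument between two outcomes of the construction, starting from the empty tuples, shows that they are isomorphic.

Let $a\in G$ be generic for $\phi(x)$, and let $(a_1,\dots,a_m)$ be generic for $\theta:=\phi(x_1)\wedge\dots\wedge\phi(x_m)$. Each $a_i$ is generic for $\phi$, so its component is isomorphic to that of $a$. Suppose that $a_i$ and $a_j$ lie in one component, where $i\neq j$. Then they satisfy a pp-formula $\pi(x_i,x_j)$ with connected canonical database, and so $\theta\vdash\pi$. But the distinguished elements of $\D_\theta$ satisfy $\theta$ and lie in different components of $\F$, a contradiction. As $m$ was arbitrary, each isomorphism type of component of $\G$ occurs countably infinitely often. The second claim follows.
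\end{proof}

\begin{lem}\label{lem:single}
For any binary polymorphisms $p_0,p_1,\dots$ of $\G$, there is a binary polymorphism $f$ such that every $p_k$ is a term operation of $(G;f)$.
\end{lem}

\begin{proof}
We check that the coding of \cite{Goldstern} yields a polymorphism. Write $\G$ as the disjoint union of $\G_0,\G_1,\dots$, with isomorphisms $e_i\colon\G\to\G_i$. Then $\G^2$ is the disjoint union of the blocks $\G_i\times\G_j$. For $i,k\geq0$ set
\begin{align*}
f(e_i(a),e_i(b))&:=e_{i+1}(a),\\
f(e_i(a),e_{i+1}(b))&:=e_0(e_i(a)),\\
f(e_{k+1}(a),e_0(b))&:=p_k(a,b),
\end{align*}
and let $f$ be the first projection on all other blocks. These clauses concern different blocks and define a homomorphism on each, so $f$ is a polymorphism.

The term operation $s(x):=f(x,x)$ satisfies $s\circ e_i=e_{i+1}$, and $f(x,s(x))=e_0(x)$. Hence every $e_i$ is a term operation, and so is $p_k(x,y)=f(e_{k+1}(x),e_0(y))$.
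\end{proof}

We can now prove our main theorem.

\begin{thm}\label{thm:main}
Let $\A$ be any structure over a countable relational signature. Its generic template $\G$ is countable, satisfies $\CSP(\G)=\CSP(\A)$, and has a binary polymorphism $f$ such that the following are equivalent for every relation $R$ on $G$.
\begin{enumerate}[\upshape(1)]
\item $R$ is pp-definable in $\G$.
\item $R$ is fo-definable in $\G$ and preserved by $f$.
\item $R$ is finitely generated under $f$.
\end{enumerate}
Moreover, $\Inv(\{f\})=\Inv(\Pol(\G))$, and this set consists of the unions of increasing sequences of pp-definable relations.
\end{thm}

\begin{proof}
For finite non-empty $X\subseteq G^n$, let $P_X$ be the least pp-definable relation containing $X$. For each of the countably many triples with $\bar b\in P_{\{\bar a,\bar a'\}}$, Lemma~\ref{lem:forth} gives a binary polymorphism $p$ with $p(\bar a,\bar a')=\bar b$. Let $f$ be obtained from these by Lemma~\ref{lem:single}, and write $[X]$ for the closure of $X$ under $f$.

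We claim that $[X]=P_X$. Certainly $[X]\subseteq P_X$, and equality holds for $|X|\leq2$ by the choice of $f$. Suppose that it holds for $X'$, and let $X=X'\cup\{\bar a\}$. Choose $\bar c$ generic for a formula defining $P_{X'}$, so that $\bar c\in[X']$. A pp-definable relation contains $\bar c$ iff it contains $X'$. Hence $P_X=P_{\{\bar c,\bar a\}}=[\{\bar c,\bar a\}]\subseteq[X]$, which proves the claim.

The empty relation satisfies all three conditions, so let $R$ be non-empty.

$(3)\Rightarrow(1)$. This follows from the claim.

$(1)\Rightarrow(3)$. If $\bar c$ is generic for a pp-definition of $R$, then $R=[\{\bar c\}]$.

$(1)\Rightarrow(2)$. This holds because $f$ is a polymorphism.

$(2)\Rightarrow(1)$. By Proposition~\ref{prop:qe}, $R$ is defined by a boolean combination of pp-formulas $\chi_1,\dots,\chi_m$. Call $\{i:\G\models\chi_i(\bar a)\}$ the \emph{pattern} of $\bar a$. Membership in $R$ depends only on the pattern. Let $I$ be the intersection of the patterns that occur in $R$, and let $\phi:=\bigwedge_{i\in I}\chi_i$. Every tuple of $R$ satisfies $\phi$, and we show the converse.

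Choose a finite $X\subseteq R$ in which all patterns of $R$ occur, and let $\bar c$ be generic for a formula defining $P_X$. Then $\bar c\in[X]\subseteq R$, and $\bar c$ has pattern $I$. Now let $\bar g$ be generic for $\phi$. If $\bar g$ satisfies $\chi_i$, then $\phi\vdash\chi_i$, so $\chi_i$ holds throughout $R$ and $i\in I$. Thus $\bar g$ also has pattern $I$, and so $\bar g\in R$. The relation defined by $\phi$ is $[\{\bar g\}]$, which is therefore contained in $R$.

For the last statement, enumerate a non-empty $R\in\Inv(\{f\})$ as $\bar a_1,\bar a_2,\dots$. It is the increasing union of the pp-definable relations $[\{\bar a_1,\dots,\bar a_k\}]$. Any increasing union of pp-definable relations is preserved by all finitary polymorphisms, among them $f$.
\end{proof}

\subsection{Templates with the same pp-implications}

If $\A$ and $\B$ have the same pp-implications, then their pp-definable relations correspond bijectively, by way of the defining formulas. Binary polymorphisms suffice under this stronger requirement too.

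\begin{thm}\label{thm:binary}
For every $\A$ there is a countable $\B$, with the same pp-implications as $\A$, in which an fo-definable relation is pp-definable if and only if it is preserved by all binary polymorphisms.
\end{thm}

\begin{proof}
The power $\A^\omega$ has the same pp-implications as $\A$, and every satisfiable pp-formula $\phi$ has a generic tuple in it. Indeed, list the pp-formulas $\chi_0,\chi_1,\dots$ not implied by $\phi$, and take as $i$th coordinate a tuple satisfying $\phi\wedge\neg\chi_i$. Both properties pass to an elementary extension $\M$ of $\A^\omega$ as in Lemma~\ref{lem:monster}.

Let $R$ be a non-empty fo-definable relation of $\M$ preserved by all binary polymorphisms. We first observe:
\begin{itemize}
\item[$(*)$] if $\bar a,\bar a'\in R$, and $\bar b$ satisfies every pp-formula true of both, then $\bar b\in R$.
\end{itemize}
For some homomorphism $h\colon\M^\omega\to\M$ sends the tuple with coordinates $\bar a,\bar a',\bar a',\dots$ to $\bar b$, and $h(x,y,y,\dots)$ is a binary polymorphism.

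By $(*)$ with $\bar a'=\bar a$, and by $\omega$-saturation, each $\bar a\in R$ satisfies a pp-formula that defines a subset of $R$. By $\omega$-saturation again, $R$ is defined by a finite disjunction $\phi_1\vee\dots\vee\phi_m$ of pp-formulas. Take $m$ minimal, and suppose that $m\geq2$. Let $\bar a$ and $\bar a'$ be generic for $\phi_1$ and $\phi_2$. The set $\Sigma$ of pp-formulas true of both consists of the common pp-consequences of $\phi_1$ and $\phi_2$. By minimality it contains no $\phi_i$. Hence a tuple generic for a member of $\Sigma$ satisfies no $\phi_i$. Since $\Sigma$ is closed under conjunction, $\omega$-saturation gives a realization of $\Sigma$ outside $R$, contradicting $(*)$. So $m=1$, and $R$ is pp-definable.

For each fo-formula that is not equivalent in $\M$ to a pp-formula, choose a binary polymorphism that violates it. Expand $\M$ by these countably many functions, take a countable elementary substructure, and let $\B$ be its reduct to the original signature. In $\B$, every fo-formula is either equivalent to a pp-formula or violated by one of the chosen polymorphisms.
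\end{proof}

We now determine when no side condition is needed. Let $L_n(\A)$ be the set of $n$-ary pp-definable relations, ordered by inclusion. An element of a complete lattice is \emph{compact} if, whenever it lies below the join of a directed set, it lies below a member of that set. The lattice is \emph{algebraic} if every element is a join of compact elements. Note that joins in $L_n(\A)$, even directed ones, need not be unions.

\begin{thm}\label{thm:lattice}
For every structure $\A$ the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item Some $\B$ with the same pp-implications as $\A$ satisfies $\pp{\B}=\Inv(\Pol(\B))$.
\item Some countable $\B$ has these properties.
\item Each $L_n(\A)$, $n\geq1$, is an algebraic lattice, and all coordinate projections of compact elements are compact.
\end{enumerate}
\end{thm}

\begin{proof}
$(2)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(3)$. Condition (3) depends only on the pp-implications, so we check it for $\B$. Here $L_n(\B)$ is the lattice of subuniverses of the algebra $(B;\Pol(\B))^n$. This lattice is algebraic, and its compact elements are the finitely generated subuniverses. A projection of such a subuniverse is generated by the projections of its generators.

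$(3)\Rightarrow(2)$. Let $K$ consist of the true pp-sentences and the pp-formulas that define non-empty compact elements. Then (B1) holds by assumption, and (B2) holds because the lattices are algebraic. In (B3), the formula $\psi$ is satisfiable, so it is the join of the directed set of all $\theta\in K$ below it. For $\chi(\bar u)$ we have $\theta|_{\bar u}\vdash_\A\chi$ iff $\theta\vdash_\A\chi$, and likewise for $\psi$. Hence $\psi|_{\bar u}$ is the directed join of the $\theta|_{\bar u}$, and being compact it is equivalent to one of them. The same holds for $\bar u'$, and by directedness one $\theta$ serves for both. Thus $K$ is a basis.

Let $\B$ be given by Lemma~\ref{lem:build}. Every finite non-empty $X\subseteq B^n$ lies in a least pp-definable relation $P_X$, namely the join of the relations for which its members are generic. Let $R\in\Inv(\Pol(\B))$ be non-empty. By Lemma~\ref{lem:forth}, $R$ is the union of the directed family of all $P_X$ with $X\subseteq R$. Let $P\supseteq R$ be the join of this family in $L_n(\B)$. Any $\bar a\in P$ is generic for a compact element below $P$. That element lies below some $P_X$, and so $\bar a\in R$. Thus $R=P$ is pp-definable.
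\end{proof}

\subsection{Tightness of Theorem~\ref{thm:main}}

There are three natural ways in which one could hope to improve Theorem~\ref{thm:main}: by using unary polymorphisms, by dropping both fo-definability and finite generation, or by making the template a core. None of them is possible, whatever template is chosen.

\begin{prop}\label{prop:tight}
There are structures $\A_0$ and $\A$ with finite signatures such that
\begin{enumerate}[\upshape(1)]
\item every template $\B$ of $\CSP(\A_0)$ has $\Inv(\End(\B))\cap\fo{\B}\neq\pp{\B}$;
\item every template $\B$ of $\CSP(\A)$ has at least $2^{\omega}$ unary relations in $\Inv(\Pol^\infty(\B))$, and so $\Inv(\Pol^\infty(\B))\neq\pp{\B}$;
\item up to isomorphism, $\A$ is the only template of $\CSP(\A)$ that is a core, and $\Inv(\Pol^\infty(\A))\cap\fo{\A}\neq\pp{\A}$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Necessity of arity two}.
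Let $\A_0:=(\{0,1\};U,V)$ with $U=\{0\}$ and $V=\{1\}$. In any template, $U$ and $V$ are non-empty and disjoint. The formula $(U(x)\wedge V(y))\vee(V(x)\wedge U(y))$ is preserved by endomorphisms, and defines a non-empty symmetric relation that avoids the diagonal. Over a unary signature, a pp-definable binary relation is contained in the diagonal or is a product of two sets. A non-empty symmetric product meets the diagonal, so our relation is not pp-definable.

\textbf{Necessity of a side condition}.
The signature has a binary symbol $E$ and unary symbols $S,U,V$. Let $\A$ be the disjoint union of the following finite structures.
\begin{itemize}
\item For $i\geq1$, the structure $\Ls_i$ is the directed path $0\to1\to\dots\to i+1$ with a loop at $i+1$. Here $S=\{0\}$ and $U=\{i\}$. The set $V$ consists of the vertices other than $0$ and $i$, together with $0$ if $i$ is even. We write $s_i$ for the vertex $0$ of $\Ls_i$.
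\item The structure $\Ls_\infty$ is one vertex $s_\infty$ with a loop. It lies in $S$ and $V$, but not in $U$.
\item The structure $\Ls_*$ is a path $a\to u\to b$ with loops at $a$ and $b$. Here $S=\emptyset$, $U=\{u\}$ and $V=\{a,b\}$.
\end{itemize}

The identity is the only endomorphism of $\A$. Indeed, $s_i$ is the only element of $S$ with a directed walk of length $i$ into $U$, and every vertex of $\Ls_i$ has a unique successor. The vertex $s_\infty$ is the only looped element of $S$. The vertex $u$ is the only element of $U$ with a looped predecessor, and its only predecessor and successor are $a$ and $b$.

Let $\B$ be a template of $\CSP(\A)$. As the components of $\A$ are finite, there is a homomorphism $g\colon\A\to\B$. We show that there is also a homomorphism $h\colon\B\to\A$. Consider a component $\C$ of $\B$.
\begin{itemize}
\item If $\C$ has no element in $U$, it maps to $\Ls_\infty$.
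\item Suppose that $\C$ has no element in $S$. The $\{E,U,V\}$-reduct of $\A$ maps to that of $\Ls_*$: in $\Ls_i$ send $i$ to $u$, $i+1$ to $b$, and the other vertices to $a$, and send $s_\infty$ to $a$. So all finite substructures of $\C$ map to $\Ls_*$, and hence $\C$ does.
\item Otherwise $\C$ contains a path, of length $m$ say, between an element of $S$ and an element of $U$. Any finite connected substructure that contains this path maps to some $\Ls_i$ with $i\leq m$. By compactness, $\C$ maps to the union of $\Ls_1,\dots,\Ls_m$.
\end{itemize}
By the previous paragraph, $h\circ g$ is the identity.

For $j\geq1$, let the pp-formula $\psi_j(x)$ say that $x\in S$ and that some directed walk of length $j$ from $x$ ends in $V$. In $\A$ it defines $S\setminus\{s_j\}$. Since $h\circ g$ is the identity, $\B\models\psi_j(g(s_i))$ iff $i\neq j$. For a non-empty set $J$ of positive integers, let $R_J\subseteq B$ be defined by $\bigwedge_{j\in J}\psi_j$. Then $R_J\in\Inv(\Pol^\infty(\B))$, and $g(s_i)\in R_J$ iff $i\notin J$. So these relations are pairwise distinct, which proves (2).

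\textbf{Necessity of non-core templates}.
We have seen that $\A$ is a core. If the template $\B$ above is a core, then $g\circ h$ is an embedding, and hence so is $h$. Since $h$ is also surjective, $\B\cong\A$.

Now take $\B=\A$ and let $J$ be the set of positive even integers. Then $R_J$ consists of $s_\infty$ and the $s_i$ with $i$ odd, so it is defined by $S(x)\wedge(E(x,x)\vee\neg V(x))$. Suppose that a pp-formula $\phi(x)$ with $m$ variables defines it. Choose an odd $i>m$, and a homomorphism $\D_\phi\to\A$ witnessing $\phi(s_i)$. It sends the component of $x$ into the vertices $0,\dots,m-1$ of $\Ls_i$. Moving these to the vertices of $\Ls_{i+1}$ with the same numbers preserves all relations. Hence $\phi(s_{i+1})$ holds, although $s_{i+1}\notin R_J$. This proves (3).
\end{proof}

\section{Existential-positively closed models}

The last example shows that an arbitrary core need not satisfy even (\ref{eq:bhm}). The question in \cite[Section~6]{BHM} concerns structures that do satisfy (\ref{eq:bhm}) and are, in addition, epc, or epc and saturated, or models of a model-complete core theory. One example settles all three versions.

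Let $\Z$ have domain $\mathbb Z\cup\{q\}$, where $q$ is a new element, and relations
\begin{align*}
E&:=\{(n,n+1):n\in\mathbb Z\}\cup\{(q,q)\},\\
U&:=\{0\},\\
N&:=\{(m,n): m,n\in\mathbb Z\setminus\{0\},\ m\neq n\}.
\end{align*}
Let $s$ be the permutation whose graph is $E$. The sets $\{0\}$, $\{q\}$ and $V:=\mathbb Z\setminus\{0\}$ partition the domain. They are defined by the pp-formulas $U(x)$, $E(x,x)$ and $\exists y\,N(x,y)$.

\begin{lem}\label{lem:mc}
The theory $\Th(\Z)$ is strongly minimal, and modulo this theory every fo-formula is equivalent to an ep-formula.
\end{lem}

\begin{proof}
The structure $\Z$ is interdefinable with $(\mathbb Z\cup\{q\};s,s^{-1},0,q)$. In that language, an equation involving $y$ is either trivially true or equivalent to $y=t$ for a term $t$ without $y$. Here we use that $s^k(y)=y$ is equivalent to $y=q$ when $k\neq0$. So an existential quantifier in front of a conjunction of non-trivial literals can be eliminated: substitute if some equation $y=t$ is present, and otherwise use that the domain is infinite. This gives quantifier elimination and strong minimality.

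The graphs of all terms are pp-definable in $\Z$, so it remains to express $x\neq y$ by an ep-formula. But $x\neq y$ holds iff $N(x,y)$ holds or $x$ and $y$ lie in different parts of the partition above.
\end{proof}

\begin{thm}\label{thm:question}
The theory $\Th(\Z)$ is a strongly minimal model-complete core theory. Each of its models $\M$ is epc and satisfies
\[
\Inv(\Pol(\M))\cap\fo{\M}\neq\pp{\M}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:mc}, homomorphisms between models are elementary. So $\Th(\Z)$ is a model-complete core theory, and its models are epc for it. They are even epc for its universal negative consequences, because each ep-formula has an ep complement, and the disjointness of the two is such a consequence.

Let $R$ be the subset of $M$ defined by $\neg E(x,x)$. For $k\in\mathbb Z$, the condition $s^k(x)\in V$ is pp-expressible and defines $R\setminus\{s^{-k}(0)\}$. Every finite subset of $R$ is contained in one of these sets. Hence every finitary polymorphism of $\M$ preserves $R$.

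A pp-definition of $R$ in $\M$ would define $\mathbb Z$ in $\Z$. To exclude this, we give an infinitary polymorphism of $\Z$ that does not preserve $\mathbb Z$. In the power $\Z^{\mathbb Z}$, consider the elements $t_j:=(i+j)_{i\in\mathbb Z}$ for $j\in\mathbb Z$. The only $E$-neighbours of $t_j$ are $t_{j-1}$ and $t_{j+1}$. Since $t_j$ has a coordinate $0$, it occurs in no pair of $N$. Since it has a non-zero coordinate, it is not in $U$. So the $t_j$ form a component that carries only $E$-edges. Send this component to $q$, and use a coordinate projection on the rest of the power. This is a homomorphism $\Z^{\mathbb Z}\to\Z$, and it sends $t_0\in\mathbb Z^{\mathbb Z}$ to $q$.
\end{proof}

\noindent A model of cardinality $2^\omega$ is saturated, by strong minimality, and satisfies (\ref{eq:bhm}) by \cite[Lemma~3.2 and Theorem~3.5]{BHM}. It therefore meets all the hypotheses of the question at once. The theorem also shows that in Theorems~\ref{thm:main} and~\ref{thm:binary} one cannot ask for a template elementarily equivalent to $\A$.

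\section{Applications}

In this section signatures are finite, and $\G$ is the generic template of $\CSP(\A)$.

\subsection{A hardness criterion for all CSPs}

We recall some notions from \cite{BOP}. A \emph{pp-power} of $\A$ is a structure with domain $A^d$ whose relations, read as relations on $A$, are pp-definable in $\A$. The structure $\A$ \emph{pp-constructs} $\C$ if $\C$ is homomorphically equivalent to a pp-power of $\A$. In that case $\CSP(\C)$ reduces in polynomial time to $\CSP(\A)$. A map $\xi\colon\Pol(\G)\to\Pol(\C)$ is a \emph{minion homomorphism} if it preserves arities and commutes with permuting, identifying and adding variables. For finite $\C$, it is \emph{uniformly continuous} if for each $n$ there is a finite $W\subseteq G^n$ such that $\xi(p)$ depends only on $p|_W$ for $n$-ary $p$.

The argument below is that of \cite{BOP}. It requires pp-definitions of certain finitely generated relations that are not known in advance to be fo-definable. These are supplied by condition (3) of Theorem~\ref{thm:main}.

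\begin{prop}
An arbitrary structure $\A$ pp-constructs a finite structure $\C$ if and only if there is a uniformly continuous minion homomorphism $\Pol(\G)\to\Pol(\C)$. In particular, if such a map exists for $\C=K_3$, then $\CSP(\A)$ is NP-hard.
\end{prop}

\begin{proof}
The pp-powers of $\A$ and $\G$ given by the same formulas have the same CSP. As $\C$ is finite, it follows that $\A$ pp-constructs $\C$ iff $\G$ does.

(Forwards.) Let $g\colon\C\to\C'$ and $h\colon\C'\to\C$ be homomorphisms, where $\C'$ is a pp-power of $\G$. Put $\xi(p)(c_1,\dots,c_k):=h(p(g(c_1),\dots,g(c_k)))$. This is a minion homomorphism, and in each arity it evaluates $p$ on a fixed finite set.

(Backwards.) Let $C=\{1,\dots,n\}$, and choose a non-empty $W\subseteq G^n$ as in the definition of uniform continuity. For $c\in C$ let $g(c)\in G^W$ be the restriction to $W$ of the $c$th projection. Define $\C'$ on $G^W$ by interpreting each relation $R$ of $\C$ as the closure $R'$ of $\{g(\bar r):\bar r\in R\}$ under $\Pol(\G)$. By Theorem~\ref{thm:main}, $\C'$ is a pp-power of $\G$. Clearly $g$ is a homomorphism $\C\to\C'$.

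Put $h(p|_W):=\xi(p)(1,\dots,n)$ for $n$-ary polymorphisms $p$, and define $h$ arbitrarily on the rest of $G^W$. Let $R=\{\bar r_1,\dots,\bar r_k\}$. Every tuple of $R'$ has the form $p(g(\bar r_1),\dots,g(\bar r_k))$ for a $k$-ary polymorphism $p$. Since $\xi$ is a minion homomorphism, $h$ sends this tuple to $\xi(p)(\bar r_1,\dots,\bar r_k)\in R$. So $h$ is a homomorphism $\C'\to\C$.
\end{proof}

\subsection{Decidability}

Passing to the generic template introduces no undecidability beyond that of the CSP.

\begin{prop}
The theory $\Th(\G)$ is Turing equivalent to $\CSP(\A)$.
\end{prop}

\begin{proof}
One reduction is trivial. For the other, let $\phi$ be satisfiable and let $\F$ be as in Section~\ref{sec:generic}. Then $\phi\vdash_\F\chi$ iff $\chi$ is satisfiable and the components of $\D_\chi$ that meet its distinguished tuple map to $\D_\phi$, respecting the distinguished tuples. Necessity is seen by evaluating $\chi$ at the distinguished tuple of $\D_\phi$ in $\F$, and sufficiency by composing homomorphisms. So $\vdash_\F$ is decidable with an oracle for $\CSP(\A)$, and the sets $\Delta$ of Lemma~\ref{lem:residual} are computable with it. The proof of Proposition~\ref{prop:qe} then effectively turns any sentence into a boolean combination of pp-sentences.
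\end{proof}

\section{Concluding remarks and open problems}

For finite and $\omega$-categorical templates, one can pass to a core and describe pp-definability by finitary polymorphisms at the same time. For arbitrary CSPs, we have seen that the second step remains possible, on a countable template and with one binary operation, but that it cannot in general be combined with the first.

Theorem~\ref{thm:lattice} says when $\pp{\B}=\Inv(\Pol(\B))$ can be attained with prescribed pp-implications, and Proposition~\ref{prop:tight} gives a CSP for which no choice of pp-implications works. We do not have a criterion stated in terms of the CSP alone. Is there one, comparable to the criterion in \cite{BHM} for the existence of an $\omega$-categorical template?

\begin{thebibliography}{99}

\bibitem{BOP}
{\sc Barto, L., Opr\v{s}al, J., and Pinsker, M.}
\newblock The wonderland of reflections.
\newblock {\em Israel Journal of Mathematics 223} (2018), 363--398.

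\bibitem{Baur}
{\sc Baur, W.}
\newblock Elimination of quantifiers for modules.
\newblock {\em Israel Journal of Mathematics 25} (1976), 64--70.

\bibitem{BBM}
{\sc Bodirsky, M., Bodor, B., and Marimon, P.}
\newblock Taking model-complete cores.
\newblock arXiv:2512.21278, 2025.

\bibitem{BHM}
{\sc Bodirsky, M., Hils, M., and Martin, B.}
\newblock On the scope of the universal-algebraic approach to constraint satisfaction.
\newblock {\em Logical Methods in Computer Science 8}, 3:13 (2012), 1--30.

\bibitem{BN}
{\sc Bodirsky, M., and Ne\v{s}et\v{r}il, J.}
\newblock Constraint satisfaction with countable homogeneous templates.
\newblock {\em Journal of Logic and Computation 16}, 3 (2006), 359--373.

\bibitem{BKKR}
{\sc Bodnar\v{c}uk, V.~G., Kalu\v{z}nin, L.~A., Kotov, V.~N., and Romov, B.~A.}
\newblock Galois theory for Post algebras, I and II.
\newblock {\em Cybernetics 5} (1969).

\bibitem{CM}
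{\sc Chandra, A.~K., and Merlin, P.~M.}
\newblock Optimal implementation of conjunctive queries in relational data bases.
\newblock In {\em Proceedings of STOC} (1977), pp.~77--90.

\bibitem{Geiger}
{\sc Geiger, D.}
\newblock Closed systems of functions and predicates.
\newblock {\em Pacific Journal of Mathematics 27} (1968), 95--100.

\bibitem{Goldstern}
{\sc Goldstern, M.}
\newblock A single binary function is enough.
\newblock Note, TU Wien, 2010.

\bibitem{Makkai}
{\sc Makkai, M.}
\newblock A theorem on Barr-exact categories, with an infinitary generalization.
\newblock {\em Annals of Pure and Applied Logic 47} (1990), 225--268.

\bibitem{PP}
{\sc Pech, C., and Pech, M.}
\newblock On polymorphism-homogeneous relational structures and their clones.
\newblock {\em Algebra Universalis 73} (2015), 53--85. arXiv:1305.1159.

\bibitem{Prest}
{\sc Prest, M.}
\newblock Strictly atomic modules in definable categories.
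\newblock arXiv:2109.13750, 2021.

\bibitem{Romov}
{\sc Romov, B.~A.}
\newblock Positive primitive structures.
\newblock In {\em Proceedings of ISMVL} (2009), pp.~72--76.

\bibitem{Rossman}
{\sc Rossman, B.}
\newblock Homomorphism preservation theorems.
\newblock {\em Journal of the ACM 55}, 3 (2008).

\end{thebibliography}

\end{document}
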